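\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pd}{p\!\cdot\!\partial}
\newcommand{\ps}{\slashed p}
\newcommand{\ks}{\slashed k}
\newcommand{\as}{\slashed a}
\newcommand{\bs}{\slashed b}
\newcommand{\vt}{\vartheta}

\title{Exact Supercharges of the Eleven-dimensional Supergraviton\\
on Gravitational Wave Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the classical supercharges of the eleven-dimensional supergraviton
on the multi-center D0 wave to all orders in the fermions, the velocity and the
harmonic function. They are obtained from a closed formula by a canonical
transformation that removes its poles at zero velocity. The generator
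terminates, so the result is a finite expression. Hyun's conjecture that
$Q=p\cdot\gamma\psi$ holds exactly is false. It fails at order $\psi^5$ for
every choice of coordinates and conjugate momenta that is regular at zero
velocity. We also classify the $SO(9)$-invariant short-range systems with
sixteen supercharges to all orders in the derivative expansion. Supersymmetry
constrains the bosonic $v^4$ and $v^6$ terms, and every choice of the higher
bosonic terms has a unique nonlinear completion.
\end{abstract}

\section{Introduction}

Matrix theory \cite{bfss} relates the quantum mechanics of D0-branes to M theory
on a light-like circle. A basic test \cite{bbpt} compares a probe D0-brane with
a supergraviton moving in the wave
\begin{equation}
ds^2=2\,dt\,dx^-+h\,(dx^-)^2+dx^idx^i,\qquad
h(x)=\sum_I\frac{c_I}{|x-x_I|^7}.
\label{metric}
\end{equation}
The agreement at orders $v^4$ and $v^6$ is explained by the sixteen unbroken
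supersymmetries \cite{pss1,pss2}. One would therefore like to know the
supercharges themselves.

Hyun \cite{hyun} studied them in the light-cone gauge, expanding in the
gauge-fixed fermions, which we call $\vt$. In terms of the momentum $p_i$
conjugate to $x^i$, and with $\ps=p_i\gamma^i$, he obtained
\begin{equation}
Q=\ps\vt+O(\vt^5),
\label{hyun}
\end{equation}
together with the Hamiltonian and the algebra up to errors $O(\vt^4)$. He
conjectured that (\ref{hyun}) has no corrections at all.

The order $v^4$, which is linear in $h$, is now understood completely. Its
action was derived from supersymmetry in \cite{hks}, and Kazama and Muramatsu
\cite{km} found the corrected transformation laws and proved their uniqueness.
Tsimpis \cite{tsimpis} gave a recursion for the eleven-dimensional
supervielbein. He solved it through fifth order in the fermions, and to all
orders in the fermions for linearized fields. At order $v^6$ the argument of
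\cite{pss2} concerns the twelve-fermion term; see also \cite{sethi}.

The work closest to ours is that of Nicolai and Plefka \cite{np}. They wrote the
$v^4$ action as a bosonic term evaluated at a position shifted by a fermion
bilinear. Using the uncorrected transformation laws, they observed that this
construction leaves the terms of order $v^8$ and higher unrestricted. They also
pointed out that it fails from order $v^6$ on in the interacting theory, where
the corrections to the transformation laws matter. More recently, supersymmetry
constraints at orders $4$, $6$ and $8$ have been used in the quantum two-body
problem \cite{threshold}. The related factorization of two-body amplitudes into
a scalar and a spin rotation is discussed in \cite{lowenergy}.

Here we solve the nonlinear classical problem to all orders. Section 2 shows
that a system with sixteen supercharges is determined by its bosonic part.
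Section 3 treats the supergraviton, and section 4 finds all the bosonic parts
that can occur. We set $p_-=1$.

The results are as follows. Let $(x,p,\psi)$ be canonical variables and put
\begin{equation}
X^i=x^i-\frac{i}{2}\,\frac{\psi\gamma^{ij}\psi\;p_j}{p^2},\qquad
H^B=\frac{p^2}{1+\sqrt{1+h(X)p^2}},\qquad
Q^B=\sqrt{\frac{2H^B}{p^2}}\;\ps\psi .
\label{closed}
\end{equation}
The shifted position $X$ is that of \cite{np}. We prove that the exact
supercharges and Hamiltonian are
\begin{equation}
(Q,H)=\sum_{j=0}^{7}\frac{1}{j!}\,(\ad F)^j\,(Q^B,H^B),\qquad
F=F_1+\dots+F_6,
\label{main}
\end{equation}
where $\ad F=\{F,\cdot\,\}$. Each $F_n$ is a polynomial of degree $n$ in $h$ and
its derivatives, and is obtained from $H^B$ alone by the algebraic recursion
(\ref{rec}). All the poles at $p^2=0$ cancel in (\ref{main}).

We then show that the error term in (\ref{hyun}) is sharp. The formula
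$Q=\ps\vt$ can be made exact, but only in variables that are singular at zero
velocity. Finally, for short-range radial functions $g_n$, the Hamiltonian
$\frac12p^2+\sum_{n\ge1}g_n(r)(p^2)^{n+1}$ has a nonsingular $SO(9)$-invariant
completion with sixteen supercharges if and only if
\begin{equation}
g_1=-\frac{c}{8r^7},\qquad
g_2=\frac{c^2}{16r^{14}}+\frac{c'}{r^5}+\frac{c''}{r^7}
\label{class}
\end{equation}
for some constants $c,c',c''$. There is no condition on $g_3,g_4,\dots$, and
the completion is unique up to canonical transformations.

\section{Sixteen supercharges on the light-cone phase space}

\subsection{Flat background}

For $h=0$ the gauge-fixed Lagrangian is $\frac12v^2+\frac i2\psi\dot\psi$. Thus
\[
\{x^i,p_j\}=\delta^i_j,\qquad
\{\psi_\alpha,\psi_\beta\}=-i\delta_{\alpha\beta},\qquad
Q=\ps\psi,\qquad H=\tfrac12p^2,
\]
where $\gamma^i$ are the real symmetric $16\times16$ gamma matrices of $SO(9)$.
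Define
\[
\sigma^{ij}=-\tfrac i2\,\psi\gamma^{ij}\psi,\qquad
X^i=x^i+\frac{\sigma^{ij}p_j}{p^2},\qquad
\chi=\frac{\ps\psi}{|p|}.
\]
Then $\{\sigma^{ij},\psi\}=\gamma^{ij}\psi$. A function of $X$ is defined by its
finite Taylor series around $x$. From
$\chi\,d\chi=\psi\,d\psi-\psi\gamma^{ij}\psi\,p_j\,dp_i/p^2$ we get
\[
-x\cdot dp+\tfrac i2\,\psi\,d\psi=-X\cdot dp+\tfrac i2\,\chi\,d\chi .
\]
Hence $(X,p,\chi)$ are also canonical variables for $p\ne0$.

We will use one fact about the fermions repeatedly. Under rotations in a fixed
plane, eight components of $\psi$ have charge $\frac12$ and eight have charge
$-\frac12$. The largest charge of a product of $2s$ fermions is therefore
\begin{equation}
\rho(s)=\min(s,\,8-s).
\label{rho}
\end{equation}

\subsection{Interacting systems}

Let $U$ be $\mathbb R^9$ with finitely many points removed, and let $r=|x|$. A
smooth function $f$ on $U$ is \emph{decaying} if, for some $\delta>0$, its $m$th
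derivatives are $O(r^{-\delta-m})$ at infinity for all $m\ge0$. It is
\emph{short-range} if one can take $\delta>1$.

A \emph{rational} function is a polynomial in $p$, $\psi$ and $1/p^2$ whose
coefficients are smooth functions on $U$. It is \emph{regular} if it is a
polynomial in $p$ and $\psi$. It is \emph{polar} if its dependence on $p$ is a
sum of terms $Y(p)/(p^2)^j$, with $Y$ a harmonic polynomial and $j\ge1$. Every
rational $G$ is uniquely the sum of a regular part and a polar part $[G]_-$.

As usual in the derivative expansion, $p$ has weight $1$ and $\psi$ has weight
$\frac12$. The bracket lowers the weight by one. A \emph{system} is a pair of
formal series
\begin{equation}
Q=\ps\psi+\sum_{n\ge1}Q_n,\qquad H=\tfrac12p^2+\sum_{n\ge1}H_n,\qquad
\{Q_\alpha,Q_\beta\}=-2iH\delta_{\alpha\beta},
\label{algebra}
\end{equation}
where $Q_n$ and $H_n$ are rational, decaying, and of weights $2n+\frac32$ and
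$2n+2$. We call $n$ the order. The Jacobi identity gives $\{H,Q\}=0$. The
\emph{bosonic part} of the system is $B=H|_{\psi=0}$. Local effective actions
give regular systems.

A \emph{generator} is a series $F=\sum_{n\ge1}F_n$ with $F_n$ rational,
decaying and of weight $2n+1$. The canonical transformations $e^{\ad F}$ map
systems to systems. They form a group by the Baker--Campbell--Hausdorff formula.

\begin{theorem}\label{t1}
Let $B(x,p)=\frac12p^2+\sum_nB_n$, with $B_n$ regular, decaying and of weight
$2n+2$. Then
\[
H^B=B(X,p),\qquad Q^B=\sqrt{2H^B/p^2}\;\ps\psi
\]
is a system. Every system with bosonic part $B$ equals $e^{\ad F}(Q^B,H^B)$ for
some generator $F$ that vanishes at $\psi=0$.
\end{theorem}

\begin{proof}
We work in the variables $(X,p,\chi)$. Since $Q^B=\sqrt{2H^B}\,\chi$ and $H^B$
is independent of $\chi$, the algebra holds.

The converse is a form of the graded Darboux theorem \cite{kostant}. Given a
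system, put $\eta=Q/\sqrt{2H}=\chi+\sum_n\eta_n$. Then
$\{\eta_\alpha,\eta_\beta\}=-i\delta_{\alpha\beta}$. If $\eta_n$ is the first
nonzero correction, this equation at order $n$ reads
\[
\frac{\partial\eta_{n\beta}}{\partial\chi_\alpha}
+\frac{\partial\eta_{n\alpha}}{\partial\chi_\beta}=0 .
\]
On the part of $\eta_n$ of degree $N-1$ in $\chi$, Euler's identity then gives
$\eta_{n\alpha}=\partial W/\partial\chi_\alpha$ with
$W=\chi_\beta\eta_{n\beta}/N$. Sum $W$ over $N$ and set $F_n=iW$. This function
is rational, because both $\chi$ and $\eta_n$ are $1/|p|$ times rational
functions. It vanishes at $\psi=0$ and satisfies $\{F_n,\chi\}=-\eta_n$. So
$e^{\ad F_n}$ removes $\eta_n$ and preserves the bosonic part.

Repeating this step gives $\eta=\chi$. Then $\{H,\chi\}=0$, so $H$ is
independent of $\chi$ and equals $B(X,p)$.
\end{proof}

\subsection{Subtraction of the poles}

The system $(Q^B,H^B)$ has poles. A generator $F_n$ changes $H_n$ by
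$\{F_n,\frac12p^2\}=\pd F_n$, where $\partial=\partial/\partial x$. The next
lemma shows that this can remove a pole in at most one way.

\begin{lemma}\label{l1}
If $G$ is rational and decaying and $\pd G$ is regular, then $G$ is regular.
Consequently, if the Hamiltonian of a system is regular, so are its
supercharges.
\end{lemma}

\begin{proof}
Suppose $G=N/(p^2)^j$, with $j\ge1$ and $N$ regular and not divisible by $p^2$.
Then $\pd N$ is divisible by $p^2$. For each fermion monomial, this is the
conformal Killing equation for the traceless symmetric tensor defined by $N$
modulo $p^2$. Conformal Killing tensors on a connected open subset of
$\mathbb R^9$ are polynomial in $x$ \cite{eastwood}, so a decaying one vanishes.
Hence $p^2$ divides $N$, a contradiction.

For the second statement, $\{H,Q\}=0$ expresses $\pd Q_n$ through $H$ and the
lower orders of $Q$. Now use induction on $n$.
\end{proof}

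\begin{theorem}\label{t2}
Suppose a regular system with bosonic part $B$ exists. Then there is exactly one
polar generator $F$ for which $e^{\ad F}(Q^B,H^B)$ is regular. It is determined
by
\begin{equation}
[\pd F_n]_-=-\Big[\big(e^{\ad(F_1+\dots+F_{n-1})}H^B\big)_n\Big]_- ,
\label{rec}
\end{equation}
where $(\cdot)_n$ denotes the term of order $n$. Every regular system with
bosonic part $B$ is obtained from $e^{\ad F}(Q^B,H^B)$ by a transformation with
a regular generator.
\end{theorem}

\begin{proof}
By Theorem \ref{t1}, such a system has the form $e^{\ad G}(Q^B,H^B)$. Factor
\[
e^{\ad G}=e^{\ad R}\,e^{\ad F},\qquad R\ \text{regular},\quad F\ \text{polar}.
\]
This is possible because at order $n$ it asks that $R_n+F_n$ equal $G_n$ minus
brackets of terms already chosen. (The same factorization underlies minimal
subtraction \cite{ck}.) Applying $e^{-\ad R}$ shows that $e^{\ad F}(Q^B,H^B)$ is
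regular. Regularity of its Hamiltonian at order $n$ is equation (\ref{rec}).
Two polar solutions of (\ref{rec}) differ by a function that is regular by Lemma
\ref{l1}, and so they coincide. Thus $F$ depends only on $B$.
\end{proof}

\section{Supergraviton on the wave background}

\subsection{Effective Hamiltonian}

Like \cite{hyun}, we start from the superparticle in eleven-dimensional
superspace \cite{superspace},
\[
S=\int\Big(P_rE^r-\tfrac12\,e\,P^2\,dt\Big).
\]
We use the following standard properties of this superspace for a Ricci-flat
metric with vanishing three-form and gravitino.
\begin{itemize}
\item The action is $\kappa$-symmetric.
\item Killing spinors extend to isometries of superspace. These anticommute into
the isometries given by the spinor bilinears.
\item In normal coordinates \cite{tsimpis}, the supervielbein and these
isometries are polynomial in $\theta$. The coefficients are polynomial in the
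vielbein, its inverse, the spin connection, the curvature and its covariant
derivatives.
\end{itemize}
For (\ref{metric}) we take the frame $dt+\frac12h\,dx^-$, $dx^-$, $dx^i$. All
these coefficients are then polynomials in $h$ and its derivatives. The sixteen
Killing spinors are constant, and their vector bilinears are proportional to
$\delta_{\alpha\beta}\partial_t$.

Impose $\Gamma^+\theta=0$ as in \cite{hyun}, use $t$ as time, and write
\[
P_rE^r=p\cdot dx-H\,dt+p_-dx^-+\pi_\alpha\,d\vt_\alpha .
\]
Then $P_r$, $\pi$ and the Noether charges $Q$ are linear in $(p,H,p_-)$. The
constraint $P^2=0$ is a quadratic equation for $H$. At $\vt=0$ and $p_-=1$ it
reads $hH^2+2H=p^2$, so the bosonic part is
\begin{equation}
B=\frac{p^2}{1+\sqrt{1+hp^2}}
=\frac{p^2}{2}-\frac{h\,(p^2)^2}{8}+\frac{h^2(p^2)^3}{16}-\cdots .
\label{B}
\end{equation}
The Dirac bracket is the bracket defined by the symplectic potential
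\begin{equation}
\Theta=p\cdot dx+\pi_\alpha(x,p,\vt)\,d\vt_\alpha,\qquad
\pi=\tfrac i2\vt+\pi_1+\pi_2+\cdots,
\label{theta}
\end{equation}
where $\pi_n$ has degree $n$ in $h$. With this bracket the Noether charges obey
(\ref{algebra}). At each order in $h$, all these quantities are polynomial in
$p$.

We pass to canonical variables order by order in $h$. Suppose $\Theta$ differs
from the flat potential by a one-form of order $h^n$. Shifting the variables by
the symplectically dual vector field cancels this one-form, up to an exact form
and higher orders. The shifts are polynomial and vanish when the fermions do.
The first one leaves $x$ and $p$ unchanged and is
\begin{equation}
\vt=\psi+i\pi_1 .
\label{shift}
\end{equation}

The action is homogeneous under dilatations, under which $\psi^2$ scales like
$x$. It is also homogeneous under boosts in the $(t,x^-)$ plane, under which
$p$, $\psi^2$, $H$ and $h$ have charges $1$, $1$, $2$ and $-2$. So a term of $H$
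with $n$ factors of $h$ and $2s$ fermions has exactly $s$ derivatives and degree
$2n+2-s$ in $p$. The counting for $Q$ is analogous. The supergraviton is
therefore a regular system, and the order $n$ is the degree in $h$.

\subsection{Supercharge: closed form}

By Theorem \ref{t1}, the supergraviton is equivalent to (\ref{closed}) for
$p\ne0$. To compare with \cite{hyun}, put $\vt=(2H^B/p^2)^{1/2}\psi$ in
(\ref{closed}). The symplectic potential takes the form (\ref{theta}), with
\begin{equation}
Q=\ps\vt,\qquad \pi=\frac{i\,p^2}{4H}\,\vt,\qquad H=B(X,p),\qquad
X^i=x^i-\frac{i\,\vt\gamma^{ij}\vt\;p_j}{4H}.
\label{singular}
\end{equation}
The last two equations are solved by a finite iteration. With
$S=\sqrt{1+h(x)p^2}$, the first step gives
\begin{align*}
H&=\frac{p^2}{1+S}
-\frac{i\,p^2\,p_i\partial_jh\;\vt\gamma^{ij}\vt}{8S(1+S)}+O(\vt^4),\\
\pi&=\frac i4(1+S)\,\vt
-\frac{1+S}{32S}\,p_i\partial_jh\,(\vt\gamma^{ij}\vt)\,\vt+O(\vt^5).
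\end{align*}
These are the Hamiltonian and the fermionic constraint found by Hyun. Thus
(\ref{singular}) extends his formulas to all orders, with the conjectured $Q$.
However, the $\vt^5$ term of $\pi$ has a pole at $p^2=0$. In section
\ref{s:nogo} we show that this is unavoidable.

\subsection{Supercharge: regular form}

\begin{theorem}\label{t3}
For the supergraviton, the solution of (\ref{rec}) has $F_n=0$ for $n>6$. Up to
a change of variables that is regular at each order in $h$, its supercharges
and Hamiltonian are the finite sums (\ref{main}). For $c_I>0$ these sums are
analytic on $U\times\mathbb R^9$, including $p=0$, and satisfy (\ref{algebra})
exactly.
\end{theorem}

\begin{proof}
Theorem \ref{t2} applies. The operations in the proofs of Theorems \ref{t1} and
\ref{t2} preserve $SO(9)$ covariance, the two scalings, and polynomial
dependence on $h$ and its derivatives. The bracket has dimension of inverse
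length. Hence the $\psi^{2s}$ term of $F_n$ is an $SO(9)$ scalar with $n$
factors of $h$, exactly $s-1$ derivatives, and degree $2n+1-s$ in $p$.

Suppose this term contains $Y(p)/(p^2)^j$, where $Y$ is harmonic of degree
$\ell$. Since $j\ge1$,
\[
\ell=2n+1-s+2j\ \ge\ 2n+3-s .
\]
On the other hand, $Y$ is contracted with a traceless symmetric tensor of rank
$\ell$ made from $s-1$ derivatives and $2s$ fermions. By (\ref{rho}),
$\ell\le s-1+\rho(s)$. Therefore
\[
2n+4\ \le\ 2s+\rho(s)\ \le\ 16 .
\]
This gives $n\le6$, and also $s\ge2$.

So $F$ is at least quartic in $\psi$, and each bracket with $F$ raises the
fermion degree by at least two. For $j\ge1$, the degrees of $(\ad F)^jQ^B$ and
$(\ad F)^jH^B$ are at least $2j+1$ and $2j+2$. Both vanish for $j\ge8$, which
proves (\ref{main}).

With the square roots left unexpanded, (\ref{main}) has the form $N/(p^2)^M$,
where $N$ is analytic for $1+hp^2>0$. Regularity at every order says that
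$(p^2)^M$ divides the Taylor series of $N$ at $p=0$. The quotient is therefore
analytic there. The algebra holds for $p\ne0$ because $e^{\ad F}$ is canonical,
and at $p=0$ by continuity.
\end{proof}

Solving (\ref{rec}) requires only polynomial division. Represent a derivative
acting on the $m$th factor of $h$ by a vector $k_m$ with $k_m^2=0$. Then $\pd$
is multiplication by $p\cdot K$, where $K=k_1+\dots+k_n$. Divide the numerator
of the highest pole on the right of (\ref{rec}) by $p\cdot K$ in the integral
domain
\[
\mathbb C[k_1,\dots,k_n,p]/(k_1^2,\dots,k_n^2,p^2).
\]
This gives the highest pole of $F_n$. Subtract its contribution and repeat. The
divisions are exact, because the solution exists as a polynomial in $h$ and its
derivatives.

\subsection{The $\psi^5$ and $\psi^7$ corrections}

We now carry out the first subtraction. The outcome is a compact Hamiltonian
counterpart of the order $v^4$ transformation laws of \cite{km}. Let
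$k=\partial$ act on $h$, and define
\[
\omega=k\cdot p,\qquad a=k\sigma,\qquad b=k\sigma^2,\qquad z=\sigma p,\qquad
u=k\sigma p .
\]
Here $a$, $b$ and $z$ are vectors. We write $\gamma^{kp}=k_ip_j\gamma^{ij}$, and
similarly for other contractions. From (\ref{B}),
$H^B_1=-\frac18(p^2)^2e^{u/p^2}h$. Modulo $k^2$ and $\omega$ one has
\cite[eqs.\ (9), (10), (15)]{np}
\begin{equation}
u^3\equiv\tfrac13\,p^2a^2u,\qquad u^4\equiv\tfrac1{21}(p^2a^2)^2,\qquad
u^5\equiv0 .
\label{NP}
\end{equation}
For complex $k\ne0$ with $k^2=\omega=0$ and $p^2\neq0$, the antisymmetric matrix
$\ks\ps$ has rank eight. Hence $u^3$ and $u^4$ are nonzero there.

By (\ref{NP}) there is a rational $f$, starting at order $\psi^6$, such that
modulo $k^2$
\[
(p^2)^2e^{u/p^2}+\omega f=V,\qquad
V=(p^2)^2+p^2u+\frac{u^2}{2}+\frac{a^2u}{18}+\frac{(a^2)^2}{504}.
\]
We use the generator $-\frac18fh$, which differs from $F_1$ by a regular term.
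It gives the known potential $H_1=-\frac18Vh$ \cite{hks,np}, and
$Q_1=-\frac18qh$ with
\begin{equation}
q=p^2e^{u/p^2}\ps\psi+f\,\ks\psi+\ps\{f,\psi\},\qquad
\omega q=V\ks\psi+\ps\{V,\psi\}.
\label{q}
\end{equation}
The second equation is $\{H,Q\}=0$ at first order. It shows that $q$ is
polynomial, since $\omega$ is not a zero divisor modulo $k^2$ and $p^2$. As $q$
has weight $\frac72$, we have $q=(p^2+u)\ps\psi+q_5+q_7$, where the subscript is
the fermion degree.

To find $q_5$ we need the terms containing $\omega$ in the first identity of
(\ref{NP}). Consider
\[
T=u^3+\tfrac13u\big(k^2\,p\sigma^2p+p^2\,k\sigma^2k-2\omega\,k\sigma^2p\big)
-\tfrac1{15}(k^2p^2-\omega^2)\,k\sigma^3p .
\]
The standard Fierz identity $\tr\sigma^2=0$ gives $\Delta_pT=0$. Since $T$ is
invariant under $SL(2)$ acting on the pair $(k,p)$, it defines a traceless
tensor of Young shape $(3,3)$. This representation does not occur in a product
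of six fermions, because only four components of $\psi$ have charges
$(\frac12,\frac12)$ in two orthogonal planes. So $T=0$, and the $\psi^6$ term of
$f$ is
\[
f_6=\frac1{p^2}\Big(-\frac{u\,(b\cdot p)}{9}+\frac{\omega\,(b\cdot z)}{90}\Big).
\]
By (\ref{q}), $p^2q_5=\ps\Psi$ with $\Psi=\frac12u^2\psi+\{p^2f_6,\psi\}$. Since
$q_5$ is linear in $p$, applying $\Delta_p$ gives
\[
22\,q_5=2\slashed\partial_p\Psi+\ps\,\Delta_p\Psi,\qquad \Delta_p\Psi=a^2\psi .
\]
The brackets that enter $\Psi$ are
\[
\{u\,b\cdot p,\psi\}=\big((b\cdot p)\gamma^{kp}+u\gamma^{kz}+u\gamma^{ap}\big)\psi,
\qquad
\{b\cdot z,\psi\}=\big(\gamma^{k,\sigma z}+\gamma^{az}+\gamma^{bp}\big)\psi .
\]
The Fierz identity also implies $\sigma^{ij}\gamma^{ij}\psi=0$, and hence
$\gamma^i\gamma^{mj}\sigma^{ji}\psi=-3\sigma^{mj}\gamma^j\psi$. With
$\Gamma=\gamma^{kbp}+\gamma^{kaz}$, this gives
\begin{align*}
\slashed\partial_p\big(\tfrac12u^2\psi\big)&=u\,\as\psi,\\
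\slashed\partial_p\{u\,b\cdot p,\psi\}
&=-\big(\Gamma+10(b\cdot p)\ks+12u\as\big)\psi,\\
\slashed\partial_p\{\omega\,b\cdot z,\psi\}
&=\big(\Gamma-(b\cdot p)\ks-u\as-a^2\ps-11\omega\bs\big)\psi .
\end{align*}
These determine $q_5$.

For $q_7$, the second equation of (\ref{q}) says that
\[
R_i:=a^2\big(\tfrac1{18}a_i\ks+\tfrac1{126}\gamma^i\ks\as\big)\psi
=k_iq_7+k^2Z_i
\]
for some polynomials $Z_i$. Contracting with $k_i$ gives
$q_7+k\cdot Z=\frac1{126}a^2\as\psi$. Taking the divergence in $k$ gives
$12q_7+2k\cdot Z=\frac1{63}(10a^2\as-\gamma^{kab})\psi$ modulo $k^2$. These two
equations determine $q_7$. Altogether,
\begin{equation}
\begin{split}
Q_1=-\frac18\Big[(p^2+u)\ps
&+\frac{19u\as+9(b\cdot p)\ks+4a^2\ps-\omega\bs+\gamma^{kbp}+\gamma^{kaz}}{90}\\
&+\frac{9a^2\as-\gamma^{kab}}{630}\Big]\psi\;h .
\end{split}
\label{Q1}
\end{equation}
The first term is absorbed by the redefinition (\ref{shift}), which is why no
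correction appears in (\ref{hyun}).

\subsection{The $\psi^5$ correction cannot be removed}\label{s:nogo}

\begin{theorem}\label{t4}
Let $h\ne0$. There is no regular change of variables, equal to the identity at
order zero, after which the symplectic potential of the supergraviton has the
form (\ref{theta}) and $Q=\ps\vt+O(\vt^7)$. In particular, the $\vt^5$ term in
(\ref{hyun}) is nonzero.
\end{theorem}

\begin{proof}
Write $H_1=\lambda+p\cdot\nu+O(p^2)$. A regular change of variables alters $H_1$
by $p\cdot\delta p$, so it preserves
\[
\lambda=-\frac{(a^2)^2h}{4032}.
\]
This is the static spin-spin potential \cite{bhp}. By the remark after
(\ref{NP}), $(a^2)^2$ is a nonzero equivariant map on traceless symmetric
tensors of rank four. These tensors form an irreducible representation, so the
map is injective. The fourth derivatives of $h$ do not vanish identically, and
therefore $\lambda\not\equiv0$.

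Suppose the variables in the statement exist. After the shift (\ref{shift}), the
term of $Q_1$ linear in $p$ has the form $\ps\zeta(x,\psi)$. For a commuting
spinor $\epsilon$, put
\[
D=(\epsilon\gamma^i\psi)\,\partial_i,\qquad A=\epsilon\cdot Q_1|_{p=0}.
\]
Note that $D^2=0$. At first order the algebra (\ref{algebra}) reads
$(D+i\epsilon\ps\,\partial_\psi)\,\epsilon\cdot Q_1=i\epsilon^2H_1$. Its terms of
degree zero and one in $p$ are
\begin{equation}
DA=i\epsilon^2\lambda,\qquad
\epsilon\gamma^j\big(D\zeta+i\partial_\psi A-i\slashed\nu\epsilon\big)=0 .
\label{two}
\end{equation}
The spinor in parentheses is linear in $\epsilon$; call it $M\epsilon$. Then
$\gamma^jM$ is antisymmetric for each $j$, that is, $M^T=-\gamma^jM\gamma^j$
with no sum. So $M$ commutes with every $\gamma^{ij}$ and is a scalar by Schur's
lemma. Since $\gamma^j$ is symmetric, $M=0$. Thus
\[
D\zeta+i\partial_\psi A=i\slashed\nu\epsilon .
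\]
Apply $D$ to this equation. Using
$D\partial_\psi A=\gamma^i\epsilon\,\partial_iA-\partial_\psi DA$ and the first
equation of (\ref{two}), we obtain
\[
i\epsilon^2\,\partial_\psi\lambda=\gamma^i\epsilon\,(\partial_iA-D\nu_i).
\]
Hence $\xi\cdot\partial_\psi\lambda=0$ whenever $\epsilon^2\ne0$ and the spinor
$\xi$ is orthogonal to the nine spinors $\gamma^i\epsilon$. As $\epsilon$ varies,
these $\xi$ span a nonzero $Spin(9)$-invariant subspace, which must be the whole
spinor space. So $\partial_\psi\lambda=0$. Since $\lambda$ has degree eight in
$\psi$, it vanishes, a contradiction.
\end{proof}

The first equation of (\ref{two}) also shows that $Q|_{p=0}\ne0$ in all regular
canonical variables. The velocity-independent $\psi^7$ term of (\ref{Q1})
therefore cannot be removed either.

\section{Constraints from supersymmetry to all orders}

Let $U=\mathbb R^9\setminus\{0\}$. We call a system \emph{invariant} if $Q$ is a
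$Spin(9)$ spinor and every $H_n$ is a short-range scalar. All generators in this
section are scalars. The constructions of section 2 respect these conditions.

\begin{theorem}\label{t5}
Up to regular canonical transformations, the regular invariant systems are in
one-to-one correspondence with the series
\begin{equation}
B=\tfrac12p^2+\sum_{n\ge1}g_n(r)\,(p^2)^{n+1}
\label{Bnormal}
\end{equation}
in which $g_1$ and $g_2$ have the form (\ref{class}) and $g_3,g_4,\dots$ are
arbitrary short-range radial functions.
\end{theorem}

The proof takes up the next three subsections.

\subsection{Normal form modulo total derivatives}

Call a polynomial in $(x,p)$ traceless if it is annihilated by $\Delta_x$,
$\partial_x\cdot\partial_p$ and $\Delta_p$. We use the classical separation of
variables \cite{gw}. The polynomial ring is the tensor product of
$\mathbb C[x^2,\,x\cdot p,\,p^2]$ with the traceless polynomials. Moreover, the
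traceless polynomials of degree $\ell$ in $p$ contain only representations whose
Young diagram has a first row of length at least $\ell$.

Hence every invariant rational function has a unique expansion in terms
\[
g(r)\,(x\cdot p)^m\,(p^2)^j\,T(x,p,\psi),\qquad m\ge0,\quad j\in\mathbb Z,
\]
where $T$ runs over a homogeneous basis of traceless invariants. If $T$ has $2s$
fermions, its degree $\ell$ in $p$ is at most $\rho(s)$. We call a function
\emph{normal} if only $m=0$ occurs.

\begin{lemma}\label{l2}
Let $G$ be invariant, rational and short-range. There is a unique invariant,
rational, decaying $F$ for which $\mathcal N(G)=G+\pd F$ is normal. The function
$\mathcal N(G)$ is regular if $G$ is regular, and also whenever $G$ has weight
greater than six.
\end{lemma}

\begin{proof}
Given a term with $m\ge1$, put $\tilde g(r)=-\int_r^\infty r'g(r')\,dr'$. The
integral converges because the term is short-range, and
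$\tilde g\,(x\cdot p)^{m-1}T$ is decaying. We have
\[
\pd\big(\tilde g\,(x\cdot p)^{m-1}T\big)
=g\,(x\cdot p)^mT+(m-1)\,\tilde g\,p^2(x\cdot p)^{m-2}T
+\tilde g\,(x\cdot p)^{m-1}\,\pd T ,
\]
and $\pd T$ is traceless. So $m$ can be lowered to zero without lowering $j$.
This proves existence, and shows that regular functions have regular normal
forms.

Now let $F\ne0$ be decaying, and let $g\,(x\cdot p)^m(p^2)^jT$ be one of its
terms with the largest $m$. Then $\pd F$ contains
$(g'/r)(x\cdot p)^{m+1}(p^2)^jT$, which is nonzero because $g$ decays. So
$\pd F$ is not normal. This proves uniqueness.

Finally, a normal term with $j<0$ has weight
$2j+\ell+s\le-2+\rho(s)+s\le6$.
\end{proof}

It follows that $G+\pd F$ can be made regular if and only if $\mathcal N(G)$ is
regular.

\subsection{The orders $v^4$ and $v^6$}

\begin{lemma}\label{l3}
Let $g$ be radial and short-range, and put $G_d=(p^2)^d\,g(X)$. Then
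$\mathcal N(G_2)$ is regular if and only if $\Delta g=0$, and $\mathcal N(G_3)$
is regular if and only if $\Delta^2g=0$.
\end{lemma}

\begin{proof}
Write $G_d=(p^2)^de^{u/p^2}g$, now with $k^2=\Delta$ unconstrained. Multiples of
$\omega$ are total derivatives, so we work modulo $\omega$. Combining (\ref{NP})
with its image under $k\leftrightarrow p$ gives
\[
u^3\equiv\tfrac13u\,(p^2a^2+k^2z^2),\qquad
u^4\equiv\tfrac1{21}\big((p^2a^2)^2+(k^2z^2)^2\big)\pmod{\omega,\ k^2p^2}.
\]
For real orthogonal $k$ and $p$, the matrix $\ks\ps$ is $|k||p|$ times an
orthogonal complex structure. So $u$ is a constant times $|k||p|$ times a
K\"ahler form on $\mathbb R^{16}$. If $*$ denotes Hodge duality on polynomials
in $\psi$, it follows that
\[
u^{4+j}\equiv\text{const}\cdot(k^2p^2)^j\,{*(u^{4-j})}\pmod\omega,\qquad
j=1,\dots,4 .
\]
Insert these formulas in the exponential. Up to regular terms, $G_2$ is
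divisible by $k^2$ and $G_3$ is divisible by $(k^2)^2$. For the $\psi^{10}$ term
of $G_3$, which is proportional to $k^2\,{*(u^3)}/p^2$, the second factor of
$k^2$ comes from the formula for $u^3$. The stated conditions are therefore
sufficient.

Up to regular terms and total derivatives, the $\psi^6$ term of $G_2$ and the
$\psi^8$ term of $G_3$ are
\[
\frac{(\Delta g)'}{18\,r}\;\frac{(x\cdot z)\,z^2}{p^2},\qquad\qquad
\frac{\Delta^2g}{504}\;\frac{(z^2)^2}{p^2}.
\]
Each numerator is traceless up to a multiple of $p^2$. Indeed,
$(x\cdot z)z^2+\frac2{11}p^2\,x\sigma^3p$ is traceless, and $(z^2)^2$ is
independent of $x$. Neither numerator vanishes on $p^2=0$, by the remark after
(\ref{NP}) with the two vectors exchanged. Regularity of the normal form thus
requires $(\Delta g)'=0$ in the first case and $\Delta^2g=0$ in the second.
Since $\Delta g$ decays, $(\Delta g)'=0$ implies $\Delta g=0$.
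\end{proof}

\subsection{All higher orders}

\begin{proof}[Proof of Theorem \ref{t5}]
The only traceless invariants without fermions are constants. Applying Lemma
\ref{l2} order by order at $\psi=0$, we can bring the bosonic part of a regular
invariant system to the form (\ref{Bnormal}) by a regular transformation. The
uniqueness in that lemma shows that the $g_n$ cannot be changed further. By
Theorem \ref{t2} they determine the system. It remains to decide which $B$
occur.

At first order we need $\mathcal N\big((p^2)^2g_1(X)\big)$ to be regular. By
Lemma \ref{l3}, this means $g_1=-h/8$ with $h=c/r^7$. The polar generator $F_1$
is then that of the supergraviton with this $h$.

At second order, the right side of (\ref{rec}) differs from that of the
supergraviton only by the contribution of $(p^2)^3g(X)$, where $g=g_2-h^2/16$.
The equation for the supergraviton has a solution, for either sign of $c$. So by
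Lemma \ref{l3}, ours has one if and only if $\Delta^2g=0$. The decaying radial
solutions are the combinations of $r^{-5}$ and $r^{-7}$. This proves that
(\ref{class}) is necessary, and that it is sufficient through second order.

Now let $n\ge3$, and suppose $e^{\ad(F_1+\dots+F_{n-1})}H^B$ is regular below
order $n$. Its term of order $n$ is invariant. It is also short-range, because
the bracket of a decaying generator with $\frac12p^2$ or with a short-range
function is short-range. Its weight is $2n+2\ge8$. Lemma \ref{l2} therefore
supplies an $F_n$ that makes it regular, whatever $g_n$ is. The bosonic part is
already normal, so $F_n$ vanishes at $\psi=0$ and $B$ is unchanged. By induction
we obtain a regular Hamiltonian. Its supercharges are regular by Lemma \ref{l1}.
\end{proof}

\section{Discussion}

The supercharges of the supergraviton are fixed by the bosonic Hamiltonian and
are given by the finite expression (\ref{main}). The simple form (\ref{hyun})
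holds at low order because the closed solution (\ref{singular}) has no poles at
the orders computed in \cite{hyun}. The static spin-spin potential forces a
correction at the very next order.

In matrix theory, an $L$-loop contribution to $g_n$ scales as $r^{-4n-3L}$. This
excludes $c'$ and $c''$ in (\ref{class}). By the proof of Lemma \ref{l3}, these
two deformations add no twelve-fermion term at order $v^6$, so their existence
is consistent with \cite{pss2}. Any regular invariant system with the loop
scaling and the correct one-loop coefficient therefore agrees with the
supergraviton through order $v^6$, including all the fermionic terms of $H$ and
$Q$. This is the agreement anticipated in \cite{hyun}. Theorem \ref{t5} shows
that supersymmetry and rotational invariance alone cannot extend it to any
higher order.

Our results concern Poisson brackets, and we have not addressed operator
ordering. We have expanded the subtraction in $SO(9)$ tensors only at first
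order in $h$; the terms $F_2,\dots,F_6$ are specified by the divisions
(\ref{rec}). The series in Theorem \ref{t5} are formal, whereas the solution
(\ref{main}) for the supergraviton is analytic.

\end{document}
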